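\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Av}{\mathsf{E}}

\begin{document}

\title{ALL UNIVERSAL RELATIONS BETWEEN STRING AND GAUGE COMMUTING CHARGES
IN THE $su(2)$ SECTOR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The commuting charges of classical strings on $R\times S^3$ coincide with
those of the long range gauge spin chain at two loops. For even solutions,
their three-loop difference is known to be a product of charges. We determine
exactly how far this pattern extends. For every nondegenerate finite-gap
solution, even or not, we express all string charges through gauge charges up
to three loops, and the energy up to {\it five} loops. We also prove a
bilinear identity between the two towers which holds up to {\it eight} loops.
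We then show that the list is complete: all remaining loop coefficients are
functionally independent. The identities also hold at finite length, and they
extend to the weak coupling dressing phase of $\mathcal{N}=4$ gauge theory.
\end{abstract}

\section{Where the comparison stands}

Long operators
\begin{equation}
\label{op}
\mathop{\mathrm{Tr}} Z^{L-S}\Phi^{S}+\ldots
\end{equation}
of planar $\mathcal{N}=4$ gauge theory correspond to fast strings on
$R\times S^3$ \cite{bmn},\cite{ft}. The operators are states of an integrable
spin chain \cite{mz}, and the strings solve an integrable sigma model. Each
state thus carries two infinite towers of commuting charges, and one may ask
which relations hold between them.

For folded and circular strings the towers were matched at one loop in
\cite{as1}. Serban and Staudacher \cite{ss} matched the two-loop energies.
They also noticed that the three-loop energies differ by a product of lower
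order quantities. Arutyunov and Staudacher \cite{as2} extended the two-loop
matching to all charges of these two strings, and found empirically a product
formula for their three-loop differences. Two-loop agreement for arbitrary
finite-gap solutions is due to Kazakov, Marshakov, Minahan and Zarembo
\cite{kmmz}.

Beisert, Dippel and Staudacher (BDS) \cite{bds} continued the gauge chain to
all orders in a way compatible with the scaling limit. In their Appendix E
they proved the three-loop product formula for all {\it even} root
distributions, by a state dependent shift of the coupling. For other
distributions the string equation contains a term which no such shift can
produce. To our knowledge this is the strongest general relation between the
values of the two towers obtained so far.

Later work clarified the relation between the two sets of {\it equations}.
Arutyunov, Frolov and Staudacher (AFS) \cite{afs} wrote their difference as a
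dressing phase. Its coefficients depend on the coupling \cite{bt}, and their
exact form was proposed by Beisert, Eden and Staudacher (BES) \cite{bes}. This
accounts for the three-loop discrepancy, and it corrects the BDS chain from
four loops on. To obtain the charges, however, one still solves each set of
equations separately. See \cite{beisert} for five-loop energies of particular
states, and \cite{tirziu} for the two effective actions at four loops.

Below we find all universal relations between the classical string and BDS
towers. By a universal relation we mean one which involves finitely many loop
coefficients and holds for any number of cuts.

Several of our tools are borrowed. The shift of the coupling is that of
\cite{bds}. Treating the phase as a charge dependent potential goes back to
\cite{afs}. It is familiar from bilocal and $T\bar T$ deformations
\cite{bbl},\cite{pjt}, and was recently combined with a generating function
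for the charges in a different problem \cite{apt}. Our generating function is
the Whitham prepotential \cite{whitham}. At finite length its existence
amounts to the symmetry of the current mean values of \cite{currents}.
Infinitesimal cuts were used as probes in \cite{bf}.

\section{String/gauge matching up to eight loops, and no further}

Let $h=\lambda/16\pi^2$ and $u=x+h/x$. On both sides the charge densities are
\cite{bds}
\begin{equation}
\label{q}
q_r(u)=\frac{x^{-r}}{1-h/x^2}
=\sum_{j\geq0}\binom{r+2j-1}{j}\frac{h^j}{u^{r+2j}}\, .
\end{equation}
A finite-gap solution is a density $\rho$ on cuts $C_1,\ldots,C_K$ which
obeys\footnote{The cuts are drawn so that there is no condensate. For the
circular string this means joining each branch point to its complex
conjugate.}
\begin{equation}
\label{bethe}
W(u)-2\,\mathrm{P}\!\!\int\frac{\rho(v)\,dv}{u-v}=\nu_i
\quad (u\in C_i),\qquad \int_{C_i}\rho\,du=S_i\, .
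\end{equation}
For a closed string $\nu_i=2\pi n_i$ with integer mode numbers $n_i$, and
$\sum n_iS_i\in L\mathbb{Z}$. The total filling is $S=\sum S_i$. We write
$\langle f\rangle=\int\rho f\,du$ and
\begin{equation}
Q_r=\langle q_r\rangle=\sum_{n\geq1}Q_r^{(n)}h^{n-1},\qquad
\bar Q_r=\langle u^{-r}\rangle\, .
\end{equation}
The energy is $L+2hQ_2$, so $Q_r^{(n)}$ is an $n$-loop coefficient. The
potential is
\begin{equation}
\label{W}
W=Lq_1+2\sum_{2\leq r<s}\beta_{rs}\,(Q_r\,q_s-Q_s\,q_r)\, .
\end{equation}
The BDS gauge chain has $\beta_{rs}=0$. The classical string equations of
\cite{kmmz} correspond to $\beta_{rs}=h^r\delta_{s,r+1}$, see eq.(2.14) of
\cite{afs}. The two are compared at equal $L,\nu_i,S_i$. When both towers
appear together, string quantities are written in calligraphic letters. We
assume that the one-loop solution is {\it nondegenerate}: its branch points
are distinct and nonzero, and $\rho$ vanishes exactly like a square root at
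each of them.

The relations are simplest in centered variables. For either tower let $-La$
be the coefficient of $u^{-2}$ in $W$. Define $T_r$ and $M_r$, for $r\geq2$, by
\begin{equation}
\label{center}
W(u-a)=\frac{L}{u}+\sum_{r\geq2}\frac{r\,T_r}{u^{r+1}}\, ,\qquad
M_r=\langle (u+a)^{-r}\rangle\, ,\qquad \tau=\frac{T_2}{L}\, .
\end{equation}
At each order in $h$ these are explicit polynomials in $1/L$ and the loop
coefficients of that tower, and only finitely many $T_r$ are nonzero. For the
gauge chain
\begin{equation}
\label{gaugeT}
a=0,\quad \tau=h,\quad M_r=\bar Q_r,\quad
T_{2j}=\frac{L}{2j}\binom{2j}{j}\tau^j,\quad T_{2j+1}=0\, ,
\end{equation}
while for the string
\begin{equation}
\label{stringtau}
a=\frac{2h^2\cQ_3}{L}\, ,\qquad
\tau=h+\frac{h^2\cQ_2-h^3\cQ_4}{L}-\frac{a^2}{2}\, .
\end{equation}
We re-expand each tower in its own $\tau$, and denote $d/d\tau$ by a dot. For
the gauge moments we abbreviate
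$\bar Q_r=m_r+m_r'\,h+m_r''\,h^2+\ldots$

\medskip\noindent
{\bf Proposition 1.} {\it For every nondegenerate solution and all $r\geq2$,}
\begin{equation}
\label{three}
\cM_r(\tau)=M_r(\tau)+\cO(\tau^3)\, ,
\end{equation}
{\it and furthermore}
\begin{equation}
\label{eight}
\sum_{r\geq2}\Big[(\cM_r-M_r)(\dot{\cT}_r+\dot T_r)
-(\cT_r-T_r)(\dot{\cM}_r+\dot M_r)\Big]=\cO(\tau^8)\, .
\end{equation}

In terms of the charges, eq.(\ref{three}) reads
\begin{equation}
\label{threeQ}
\cQ_r=Q_r+\frac{h^2}{L}\big(m_2\,m_r'+2r\,m_3\,m_{r+1}\big)+\cO(h^3)\, .
\end{equation}
The first product is the one of \cite{ss},\cite{as2},\cite{bds}. The second
removes the restriction to even solutions. Eq.(\ref{eight}) gives one further
relation at each of the orders four to eight. The first two of these involve
no unknown higher string charges, so the energy can be given in closed form.

\medskip\noindent
{\bf Proposition 2.} {\it For every nondegenerate solution, the string energy
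up to five loops is given in terms of gauge charges by}
\begin{equation}
\label{five}
\cQ_2=Q_2+\frac{2}{L}\sum_{2\leq r<s}\beta_{rs}
\big(Q_rJ_{s-1}-Q_sJ_{r-1}\big)+\frac{\beta_{23}^2}{L^2}\,N+\cO(h^5)\, ,
\end{equation}
{\it where $\beta_{rs}=h^r\delta_{s,r+1}$ and}
\begin{align}
\label{J}
J_r&=\frac1r\Big[\partial_hQ_r-h\,\partial_hQ_{r+2}-(r+1)\,Q_{r+2}\Big]\, ,\\
\label{N}
N&=m_2\,m_2'^{\,2}+m_2^2\big(m_2''-\tfrac32m_4'\big)
+2m_3^2\,m_2'+12\,m_2m_3m_3'+36\,m_3^2m_4\, .
\end{align}
Here $\partial_hQ_1=0$, since $Q_1=\sum\nu_iS_i/L$ is the total momentum.

\medskip
There are no other relations. Let us call the following coefficients
{\it free}:
\begin{equation}
\label{free}
Q_r^{(n)}\ \ (r\geq2,\ n\geq1),\qquad
\cQ_r^{(n)}\ \ (r\geq3,\ n\geq4),\qquad
\cQ_2^{(n)}\ \ (n\geq9).
\end{equation}

\noindent
{\bf Proposition 3.} {\it Eqs.(\ref{three}),(\ref{eight}) express all other
coefficients $\cQ_r^{(n)}$, $r\geq2$, as polynomials in the free ones. For
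any $p$ free coefficients there is a family of real closed finite-gap
strings, with fixed $L$, $S$ and mode numbers, on which their values cover a
non-empty open subset of $\mathbb{R}^p$. Neither a four-loop coefficient
$\cQ_r^{(4)}$ with $r\geq3$, nor the six-loop energy $\cQ_2^{(6)}$, is a
universal function of finitely many gauge coefficients.}

\medskip
The orders three, five and eight are therefore optimal.

Propositions 1 and 2 will be proven in greater generality. Firstly, they hold
at finite length. For $f=g'$ put $\hat f(u)=-i\,[g(u+\frac i2)-g(u-\frac i2)]$,
and let $\langle f\rangle=\sum_j\hat f(u_j)$. The asymptotic Bethe equations
are
\begin{equation}
\label{finite}
\hat W(u_j)+i\sum_{l\neq j}\log\frac{u_j-u_l+i}{u_j-u_l-i}=2\pi n_j\, .
\end{equation}
Nondegeneracy now means that at the one-loop roots these equations are regular
and have an invertible Jacobian.

Secondly, other phases are allowed. Say that a phase has {\it class}
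$\kappa\geq2$ if $\beta_{23}=\cO(h^\kappa)$, all other $\beta_{rs}$ are
$\cO(h^{\kappa+1})$, and finitely many of them contribute at each order. For
any two phases of class $\kappa$, eqs.(\ref{three}),(\ref{eight}) hold with
errors $\cO(\tau^{\kappa+1})$ and $\cO(\tau^{3\kappa+2})$. For one such phase
compared with BDS, eq.(\ref{five}) holds with error $\cO(h^{2\kappa+1})$.

The BES phase has $\beta_{23}=4\zeta(3)h^3+\ldots$ and all other
$\beta_{rs}=\cO(h^5)$ \cite{bes}. It has class 3, and hence also class 2.
Thus Proposition 1 stays true at finite length if the gauge side carries the
BES phase. Moreover, eq.(\ref{five}) with the BES coefficients gives the whole
dressing contribution to the asymptotic dimension of any nondegenerate
operator eq.(\ref{op}) up to {\it seven} loops. Wrapping effects are not
included. Proposition 3 is claimed only for classical strings and the BDS
chain.

\subsection{The prepotential}

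Consider eq.(\ref{bethe}) or eq.(\ref{finite}) with the auxiliary potential
\begin{equation}
W(u)=\frac Lu+\sum_{r\geq1}\frac{r\,t_r}{u^{r+1}}\, ,
\end{equation}
where the $t_r$ are small and independent. At a given loop order finitely many
of them suffice. We show that a nondegenerate solution has a unique analytic
deformation in $t$, and that there is a function $F(t)$ with
\begin{equation}
\label{F}
\langle u^{-r}\rangle=\partial_rF\, ,\qquad \partial_r=\partial/\partial t_r\, .
\end{equation}

At finite length the deformation exists by the implicit function theorem. The
Jacobian $\Gamma$ of eq.(\ref{finite}) is symmetric. With
$f_r=\widehat{u^{-r}}$ one finds
$\partial_s\langle u^{-r}\rangle=\sum_{j,l}f_r'(u_j)(\Gamma^{-1})_{jl}f_s'(u_l)$.
This is symmetric in $r,s$, which proves eq.(\ref{F}).

In the classical case put $y(u)=W(u)-2\int\rho(v)\,dv/(u-v)$. Then
eq.(\ref{bethe}) becomes
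\begin{equation}
\label{RH}
y_++y_-=2\nu_i\ \ \mbox{on } C_i\, ,\qquad \oint_{C_i}y\,du=-4\pi i\,S_i\, ,
\end{equation}
where $y_\pm$ are the boundary values. Let $e_1,\ldots,e_{2K}$ be the branch
points and $w^2=\prod_\alpha(u-e_\alpha)$. We call a function $\chi$
{\it normalized} if $w\chi$ is rational and finite on the cuts,
$\chi(\infty)=0$, and $\oint_{C_i}\chi\,du=0$ for all $i$.

A normalized function without poles is zero. Indeed, adding up its periods
gives $\chi=\cO(u^{-2})$ at infinity, so $\chi\,du$ is a holomorphic
differential with vanishing $A$-periods. It follows that there is a unique
normalized $\psi_r$ whose only pole is
\begin{equation}
\psi_r=r\,u^{-r-1}+\cO(1)\, ,\qquad u\to0\, .
\end{equation}
For $u^{r+1}w\psi_r$ must be a polynomial with $K+r$ coefficients, subject to
$r+1$ linear conditions at the origin and $K-1$ independent period conditions.

For any branch points and any $t$, the function defined by
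\begin{equation}
\label{yprime}
y'=-L\psi_1-\sum_r r\,t_r\,\psi_{r+1}\, ,\qquad y(\infty)=0\, ,
\end{equation}
solves eq.(\ref{RH}) for some $\nu_i,S_i$, and every solution is of this form.
The map $(e_\alpha)\mapsto(\nu_i,S_i)$ is locally invertible at a
nondegenerate solution. To see this, take a variation with
$\delta\nu_i=\delta S_i=0$. Then $\delta y$ is normalized and has no poles, so
it vanishes. Its term $(u-e_\alpha)^{-1/2}$ is a nonzero multiple of
$\delta e_\alpha$, whence $\delta e_\alpha=0$. The deformation at fixed
$\nu_i,S_i$ therefore exists and is unique. Since $\partial_sy$ is normalized,
\begin{equation}
\label{dy}
\psi_s=\partial_sy=s\,u^{-s-1}+2\sum_{r\geq1}u^{r-1}\,\partial_s\langle u^{-r}\rangle\, .
\end{equation}

The primitive $\Psi_r=\int_\infty^u\psi_r$ is single valued off the cuts, and
$\Psi_{r+}+\Psi_{r-}$ is constant on each cut. For normalized $\chi$, the
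integral $\oint_{C_i}\Psi_r\chi\,du$ is thus a multiple of
$\oint_{C_i}\chi\,du=0$. There is no residue at infinity, so
\begin{equation}
\label{bilinear}
\sum\mathop{\mathrm{res}}\,\Psi_r\,\chi\,du=0\, .
\end{equation}
For $\chi=\psi_s$, eq.(\ref{dy}) turns this into
$\partial_r\langle u^{-s}\rangle=\partial_s\langle u^{-r}\rangle$, which proves
eq.(\ref{F}).

\subsection{Three and eight loops}

The kernels in eqs.(\ref{bethe}),(\ref{finite}) depend only on differences of
rapidities. Moving all roots by $a$ therefore gives the solution for the
potential $W(u-a)$, with the same mode numbers and fillings. Hence the same
function $F$, restricted to $t_1=0$, governs every tower:
\begin{equation}
\label{both}
M_r=\partial_rF(T)\, ,\qquad \cM_r=\partial_rF(\cT)\, ,\qquad r\geq2\, .
\end{equation}

For a phase of class $\kappa$ we have $a=\cO(h^\kappa)$, and eq.(\ref{W}) gives
\begin{equation}
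W(u-a)=Lq_1(u)+2\beta_{23}\,Q_2\,u^{-3}+\cO(h^{\kappa+1})\, .
\end{equation}
Thus $\tau=h+\cO(h^\kappa)$, and the $T_r$ with $r\geq3$ equal their BDS values
at coupling $h$ up to $\cO(h^{\kappa+1})$. Those values are $\cO(h^2)$, so
replacing $h$ by $\tau$ in them costs only $\cO(h^{\kappa+1})$. For two phases
of class $\kappa$, compared at equal $\tau$, we conclude that
\begin{equation}
\label{delta}
\delta_r\equiv\cT_r-T_r=\cO(\tau^{\kappa+1})\, ,\qquad \delta_2=0\, .
\end{equation}
Together with eq.(\ref{both}) this proves eq.(\ref{three}). To get
eq.(\ref{threeQ}), use eq.(\ref{stringtau}) and
$\bar{\cQ}_r=\cM_r+ra\,\cM_{r+1}+\cO(a^2)$.

Next, consider
\begin{equation}
\label{D}
D(\tau)=F(\cT)-F(T)-\frac12\sum_r\delta_r\,(\cM_r+M_r)\, .
\end{equation}
This is the error of the trapezoid rule for $\int dF$ along the segment from
$T$ to $\cT$. It is of third order in $\delta$, so $D=\cO(\tau^{3\kappa+3})$.
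When we differentiate, $F$ drops out by eq.(\ref{both}):
\begin{equation}
2\dot D=\sum_r\Big[2\cM_r\dot{\cT}_r-2M_r\dot T_r
-\dot\delta_r\,(\cM_r+M_r)-\delta_r\,(\dot{\cM}_r+\dot M_r)\Big]\, .
\end{equation}
This is the left hand side of eq.(\ref{eight}), which is therefore
$\cO(\tau^{3\kappa+2})$. Proposition 1 is the case $\kappa=2$.

\subsection{The five-loop energy}

Regard $h$ and the $\beta_{rs}$ as independent small parameters. Up to
$\cO(h^{2\kappa+1})$ we need only the terms linear in $\beta$, and the term
$\beta_{23}^2$ at $h=0$.

Along the BDS curve, eqs.(\ref{q}),(\ref{gaugeT}) give
$\sum_r\dot T_r\,u^{-r}=Lq_2$. The response of the energy to any $t_s$ is
therefore a derivative with respect to the coupling:
\begin{equation}
\label{recip}
L\,\partial_s\langle q_2\rangle=\sum_r\dot T_r\,\partial_r\partial_sF
=\partial_h\bar Q_s\, .
\end{equation}
A perturbation $\delta W=\epsilon\,q_{r+1}$ has
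$\sum_s\delta t_s\,u^{-s}=\epsilon\,x^{-r}/r$. Since $x^{-r}=q_r-hq_{r+2}$ and
$\partial_hx^{-r}=r\,q_{r+2}$ at fixed $u$, we get
\begin{equation}
L\,\delta Q_2=\frac{\epsilon}{r}
\Big(\partial_h\langle x^{-r}\rangle-\langle\partial_hx^{-r}\rangle\Big)
=\epsilon\,J_r\, .
\end{equation}
Applied to eq.(\ref{W}), this yields the sum in eq.(\ref{five}).

For the quadratic term put $h=0$ and keep only $\beta_{23}=L\epsilon$. Up to
$\cO(\epsilon^3)$, eq.(\ref{center}) gives
\begin{equation}
a=2\epsilon\,\cQ_3\, ,\quad \tau=\epsilon\,\cQ_2-\tfrac12a^2\, ,\quad
\cT_3=2L\epsilon\,a\,\cQ_2\, ,\quad \cT_{r\geq4}=0\, .
\end{equation}
The BDS point with the same $\tau$ has $T_3=0$ and $T_4=\frac32L\tau^2$. We
expand around it, using eq.(\ref{recip}) in the form
$\partial_2\partial_sF(0)=m_s'/L$:
\begin{align}
\cM_2&=m_2+\tau m_2'+\tau^2\big(m_2''-\tfrac32m_4'\big)
+2\epsilon\,a\,\cQ_2\,m_3'+\cO(\epsilon^3)\, ,\nonumber\\
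\label{second}
\cQ_2&=\cM_2+2a\,(m_3+\tau m_3')+3a^2m_4+\cO(\epsilon^3)\, .
\end{align}
To first order $\cQ_r=m_r+\epsilon\,(m_2m_r'+2r\,m_3m_{r+1})$, so that to
second order
\[
a=2\epsilon\,m_3+2\epsilon^2(m_2m_3'+6m_3m_4)\, ,\qquad
\tau=\epsilon\,m_2+\epsilon^2(m_2m_2'+2m_3^2)\, .
\]
The coefficient of $\epsilon^2$ in eq.(\ref{second}) is then $N$. This proves
Proposition 2.

Two examples illustrate the formula. The circular string with equal spins has
energy $\sqrt{1+h}$ in units $L=\nu=1$. The corresponding gauge solution is
\[
y=1+\int_0^\pi\frac{d\theta}{\pi}\,
\frac{\sqrt{u^2+c^2}}{(u-s)\sqrt{s^2+c^2}}\, ,\qquad
\int_0^\pi\frac{d\theta}{\pi\sqrt{s^2+c^2}}=1\, ,\qquad s=2\sqrt h\cos\theta\, .
\]
It has $Q_3=Q_5=0$ and
\[
Q_2=\tfrac14-\tfrac1{16}h+\tfrac3{256}h^3+\cO(h^5),\quad
Q_4=-\tfrac1{16}+\tfrac1{32}h+\tfrac3{256}h^2+\ldots,\quad
Q_6=\tfrac1{32}+\ldots
\]
Then $N=\frac5{256}$, and eq.(\ref{five}) gives
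$\cQ_2-Q_2=\frac1{32}h^2-\frac1{32}h^3+\frac7{512}h^4$. This reproduces
$\sqrt{1+h}$ up to $h^5$.

The terms with odd charges are tested by the pair of states with $L=7$ and
three magnons. To the orders needed, their BDS charges are
\begin{gather*}
Q_2=5-15h+100h^2-875h^3+8730h^4,\qquad
Q_3=\pm\sqrt{15}\,\big(\tfrac12-4h+\tfrac{69}2h^2\big),\\
Q_4=-\tfrac53+25h-285h^2,\qquad
Q_5=\pm\sqrt{15}\,\big({-\tfrac54}+20h\big),\qquad Q_6=-5\, .
\end{gather*}
Here $N=-1225$ and $\cQ_2-Q_2=-5h^2+\frac{145}3h^3-\frac{1125}2h^4$. This
agrees with the five-loop AFS energy given in eq.(11) of \cite{beisert}.

\subsection{Absence of further relations}

By scaling we may set $L=1$. For a non-empty multiset
$A=\{r_1,\ldots,r_j\}$ of integers $\geq2$, write
$\partial_A=\partial_{r_1}\cdots\partial_{r_j}$ and $F_A=\partial_AF(0)$. The
following statement is proven in the last subsection.

\medskip\noindent
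{\bf Lemma.} {\it For any finite set of the $F_A$ there is a family of real,
nondegenerate, closed finite-gap solutions, with fixed $S$ and mode numbers,
on which their values cover a non-empty open set.}
\medskip

We first solve the relations. The coefficient of $\tau^{n-1}$ in $\cM_r$ is
$\cQ_r^{(n)}$ plus a polynomial in string coefficients of lower loop order.
The coefficients of $\cT_r$ up to $\tau^n$ contain lower loop orders only.
Also $\dot{\cT}_2+\dot T_2=2$, while $\dot{\cT}_r+\dot T_r=\cO(\tau)$ for
$r\geq3$, and eq.(\ref{delta}) holds for arbitrary values of the charges. The
coefficient of $\tau^{n-1}$ in eq.(\ref{eight}) is therefore $2\cQ_2^{(n)}$
plus a polynomial in gauge coefficients and lower order string coefficients.
By induction on $n$, eq.(\ref{three}) for $r\geq3$ and eq.(\ref{eight}) have a
unique solution for any values of the free coefficients, and it is polynomial
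in them.

In the same way, eq.(\ref{both}) determines both towers recursively from an
{\it arbitrary} formal series $F$. Each loop coefficient is then a universal
polynomial in the $F_A$. We claim that all real values of the free
coefficients with $Q_2^{(1)}\neq0$ arise in this way.

Given such values, complete them by eqs.(\ref{three}),(\ref{eight}), and form
the series $T_r,M_r,\cT_r,\cM_r$. The coefficient of $u^{-5}$ in
eq.(\ref{center}) gives $4\cT_4=6h^2+8h^3\cQ_2+\cO(h^4)$, whereas
$4T_4=6\tau^2=6h^2+12h^3\cQ_2+\cO(h^4)$ in terms of the string coupling $h$.
Hence
\begin{equation}
\label{delta4}
\delta_4=-Q_2^{(1)}\,\tau^3+\cO(\tau^4)\, .
\end{equation}
Define $F_0(\tau)$ by $\dot F_0=\sum M_r\dot T_r$, and define $D(\tau)$ by
equating $2\dot D$ to the left hand side of eq.(\ref{eight}). Both are taken
to vanish at $\tau=0$. On the space of the $t_r$ use the coordinates
$\tau=t_2$ and $v_r=t_r-T_r(\tau)$, $r\geq3$. With $s=v_4/\delta_4(\tau)$ put
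\begin{equation}
\label{hermite}
F=F_0+\sum_{r\geq3}M_rv_r
+\sum_{r\geq3}(\cM_r-M_r)\Big(s\,v_r-\frac{s^2}{2}\,\delta_r\Big)
+(3s^2-2s^3)\,D\, .
\end{equation}
No negative powers of $\tau$ occur. Indeed, $\delta_4$ has order exactly three,
$\cM_r-M_r$ and $\delta_r$ are $\cO(\tau^3)$, and $D=\cO(\tau^9)$.

On the gauge curve $v_r=s=0$, and on the string curve $v_r=\delta_r$, $s=1$.
For $r\geq3$ one reads off $\partial_rF=M_r$ on the first curve and
$\partial_rF=\cM_r$ on the second. The values of $F$ on the two curves are
$F_0$ and $F_0+\frac12\sum\delta_r(\cM_r+M_r)+D$. By the definitions of $F_0$
and $D$, their $\tau$-derivatives are $\sum M_r\dot T_r$ and
$\sum\cM_r\dot{\cT}_r$. The chain rule now gives eq.(\ref{both}) for $r=2$ as
well, and the claim follows.

The polynomial map from the relevant $F_A$ to any $p$ free coefficients thus
has dense image. It is then a submersion outside a proper algebraic subset, so
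the image of the open set of the Lemma contains an open set. This proves the
independence statement of Proposition 3, and in particular the assertion about
$\cQ_r^{(4)}$.

It remains to treat the six-loop energy. By eqs.(\ref{three}),(\ref{delta}),
the sum $\sum_r[(\cM_r-M_r)\dot\delta_r-\delta_r(\dot{\cM}_r-\dot M_r)]$ is
$\cO(\tau^6)$, because its $\tau^5$ terms cancel. Subtracting it from
eq.(\ref{eight}) gives
\begin{equation}
\label{six}
\sum_r\cM_r\dot T_r=\sum_r\big(M_r\dot T_r+\delta_r\dot M_r\big)+\cO(\tau^6)\, .
\end{equation}
The left hand side is the string average of $q_2(u+a)$ taken at coupling
$\tau$. It equals $\cQ_2-2a\,\cQ_3+3(\tau-h)\,\cQ_4$, plus higher charges with
coefficients $\cO(h^3)$.

Now vary $\cQ_4^{(4)}$, keeping the other free coefficients fixed. By
eq.(\ref{five}), $\cQ_2$ changes only at $\cO(h^5)$. Hence $a$, $\tau$ and
$\delta_r$ are unchanged up to $\cO(h^6)$, and so is the right hand side of
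eq.(\ref{six}). Since $\tau-h=Q_2^{(1)}h^2+\ldots$, the $h^5$ terms give
\begin{equation}
\partial\cQ_2^{(6)}\big/\partial\cQ_4^{(4)}=-3\,Q_2^{(1)}\, .
\end{equation}
The six-loop energy thus depends on a coefficient which is independent of the
gauge coefficients. This completes the proof of Proposition 3.

\subsection{Strings with many cuts}

We now prove the Lemma. Let the multisets $A$ under consideration have at most
$\ell$ entries, each at most $d$.

Let $\cU_K$ be the set of configurations of $K$ disjoint straight cuts
$[c_i-\gamma_i,c_i+\gamma_i]$ which avoid the origin, with complex coordinates
$(c_i,\gamma_i^2)$. We allow $\gamma_i=0$. Shrinking the cuts shows that
$\cU_K$ is connected. The linear system for $\psi_r$ is holomorphic on
$\cU_K$. It stays uniquely solvable at $\gamma_i=0$, where the period
condition removes the pole at $c_i$ and the cut disappears. So $\psi_r$ and,
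by eq.(\ref{yprime}), $y$ depend holomorphically on the configuration.

Near a small cut $y=\nu_i+\phi(u)\sqrt{(u-c_i)^2-\gamma_i^2}$ with $\phi$
holomorphic. Therefore
\begin{equation}
\label{small}
\nu_i=y(c_i)+\cO(\gamma_i^2)\, ,\qquad
S_i=\tfrac14\,y'(c_i)\,\gamma_i^2+\cO(\gamma_i^4)\, ,
\end{equation}
where $y$ is the solution without that cut. If small cuts are added to a
nondegenerate solution at points where $y'\neq0$, the $(\nu_i,S_i)$ thus
remain local coordinates, including at zero filling.

The idea is to vary the fillings of such small cuts. Steps 1 and 2 construct a
sufficiently generic background. Step 3 shows that on it these variations move
the $F_A$ independently. Step 4 returns to real closed strings.

\medskip\noindent
{\it Step 1: opening a cut.} Consider the rational vector function
\[
R(u)=(\psi_2,\ldots,\psi_d)/\psi_1\, .
\]
Open a cut $[c-\gamma,c+\gamma]$ at a point where $\psi_1(c)\neq0$. Near $c$
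the new $\psi_1$ is $(u-z)\,\eta(u)/\sqrt{(u-c)^2-\gamma^2}$, where
$z=c+\cO(\gamma^2)$ and $\eta$ tends to the old $\psi_1$ as $\gamma\to0$. The
new function $R_\gamma$ has the form
\begin{equation}
R_\gamma(u)=\tilde R(u)+\frac{V}{u-z}\, ,
\end{equation}
with $\tilde R\to R$ uniformly in a fixed disc around $c$. Let $\Av$ be the
average over $v=c+\gamma\cos\theta$, $0\leq\theta\leq\pi$, with weight
$\eta(v)\,d\theta$ and $\Av[1]=1$. The period conditions on the new cut read
$\Av[v-z]=0$ and $\Av[(v-z)R_\gamma(v)]=0$. They give
\begin{equation}
\label{V}
V=-\Av\big[(v-z)\tilde R(v)\big]=-\tfrac12\gamma^2\big(R'(c)+o(1)\big)\, .
\end{equation}

\medskip\noindent
{\it Step 2: a generic background.} Let $I$ be the space of homogeneous
polynomials of degree $\ell$ which vanish on $R'(u)$ for all $u$. Call a
configuration {\it minimal} if $\dim I$ has its smallest value over all
$\cU_K$. We show that this value is zero.

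The space $I$ is the kernel of a matrix which is holomorphic on $\cU_K$.
Opening a small cut in a minimal configuration therefore gives a minimal one,
and each $\sigma\in I$ is a limit of elements $\sigma_\gamma$ of the new
spaces.

Write $R^{[j]}=\partial_u^jR/j!$. We prove by induction on $k$ that, for every
minimal configuration, each $\sigma\in I$ vanishes on the linear span of
$R^{[1]}(u),\ldots,R^{[k]}(u)$. For $k=1$ this is the definition of $I$.
Assume it for $k$, and open a cut at a generic point $c$. Evaluate at
$u=z+\gamma\xi$ with $\xi\neq0$, and put
\[
\mu_j=\Av\big[(v-z)(v-u)^j\big]=\cO(\gamma^{j+1})\, ,\qquad
\omega=\Av\Big[\Big(\frac{u-v}{u-z}\Big)^{k+1}\Big]\, .
\]
We have $\mu_0=0$ and $V=-\sum_{j\geq1}\mu_j\tilde R^{[j]}$. Summing a
geometric series gives $\sum_{j=0}^k(-1)^j\mu_j(u-z)^{-j-1}=1-\omega$.
Therefore
\begin{equation}
X\equiv\sum_{j=1}^k\mu_jR_\gamma^{[j]}=-\omega V-\sum_{j>k}\mu_j\tilde R^{[j]}\, .
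\end{equation}

Let $P_n(\xi)=\frac1\pi\int_0^\pi(\xi-\cos\theta)^n\,d\theta$. As $\gamma\to0$,
locally uniformly in $\xi$,
\begin{equation}
\omega\to\xi^{-k-1}P_{k+1}\, ,\qquad
\gamma^{-k-2}\mu_{k+1}\to(-1)^k\,(P_{k+2}-\xi P_{k+1})\, .
\end{equation}
The polynomial $P_{k+1}=\xi^{k+1}+\frac12\binom{k+1}{2}\xi^{k-1}+\ldots$ has a
root $\xi_0\neq0$. By Laplace's integral the $P_n$ are rescaled Legendre
polynomials, and they obey
\[
(n+1)P_{n+1}=(2n+1)\,\xi P_n-n\,(\xi^2-1)P_{n-1}\, .
\]
Since $P_n(\pm1)\neq0$, a common root of two consecutive $P_n$ would be a root
of $P_0=1$. Hence $P_{k+2}(\xi_0)\neq0$, and $\mu_{k+1}$ has order exactly
$\gamma^{k+2}$ near $\xi_0$.

For any $b_1,\ldots,b_{k+1}$ with $b_{k+1}\neq0$ we now find
\begin{equation}
\label{Y}
\sum_{j=1}^kb_jR_\gamma^{[j]}-\frac{b_{k+1}}{\mu_{k+1}}\,X
=\sum_{j=1}^{k+1}b_j\tilde R^{[j]}+\cO(\gamma)+\frac{B(\xi)}{\mu_{k+1}}\,V\, ,
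\end{equation}
where
\[
B(\xi)=b_{k+1}\,\omega+\mu_{k+1}\sum_{j=1}^k\frac{(-1)^jb_j}{(\gamma\xi)^{j+1}}
\ \longrightarrow\ b_{k+1}\,\xi^{-k-1}P_{k+1}(\xi)\, .
\]
By Hurwitz's theorem $B$ has a zero which tends to $\xi_0$, and we choose $\xi$
to be this zero. The induction hypothesis says that $\sigma_\gamma$ vanishes on
the left hand side of eq.(\ref{Y}). Letting $\gamma\to0$ we obtain
$\sigma\big(\sum_{j\leq k+1}b_jR^{[j]}(c)\big)=0$. By continuity this holds for
all $b$ and $c$, which completes the induction.

The components of $R'$ have poles of different orders at the origin, so they
are linearly independent. For generic $u$ the vectors
$R^{[1]},\ldots,R^{[d-1]}$ then span $\mathbb{C}^{d-1}$. Hence $I=0$ for
minimal configurations.

In a minimal configuration choose finitely many generic points $c_j$ such that
no nonzero form of degree $\ell$ vanishes on all $R'(c_j)$. Open sufficiently
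small cuts at these points, one after another. This creates simple zeros $z_j$
of $y'=-\psi_1$ which are not branch points. By eq.(\ref{V}), the direction of
\begin{equation}
\label{vectors}
\big(\psi_2(z_j),\ldots,\psi_d(z_j)\big)
\end{equation}
is as close as we like to that of $R'(c_j)$. No nonzero form of degree $\ell$,
and hence none of lower degree, vanishes on all these vectors. This property
is open, and degenerate configurations form a proper analytic subset. We may
therefore take this background to be nondegenerate.

\medskip\noindent
{\it Step 3: probes.} Add to the background a cut with parameters $(\nu,S_*)$.
At $S_*=0$ it sits at the point $c=c(\nu;t)$ where $y(c)=\nu$. There
$\partial y/\partial S_*$ is normalized with respect to the background cuts,
and its only pole is $-2/(u-c)$. Eq.(\ref{bilinear}) gives
$\partial_{S_*}\partial_rF=-\Psi_r(c)$, for all small $t$. The
$\nu$-derivative of this is $-\psi_r(c)/y'(c)=\partial_rc$. Thus
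\begin{equation}
\label{probe}
\partial_\nu\,\partial_{S_*}F_A\big|_{S_*=0}=\partial_A\,c(\nu;t)\big|_{t=0}\, .
\end{equation}

We claim that $1$, $\nu$ and the $\partial_{S_*}F_A$ are linearly independent
functions of the probe position. Otherwise eq.(\ref{probe}) would make
$\sum_A\alpha_A\,\partial_Ac$ constant, with some $\alpha_A\neq0$. Let $n\geq1$
be the largest size of an $A$ that occurs, and let
$\sigma(X)=\sum_{|A|=n}\alpha_A\prod_{r\in A}X_r$. Move the probe towards
$z_j$, bending a cut slightly if necessary. There
\[
c(\nu;t)=z_j(t)+\sum_{i\geq1}g_i(t)\,\big(\nu-\bar\nu(t)\big)^{i/2}\, ,
\qquad g_1\neq0\, ,
\]
where $\bar\nu(t)$ is the critical value of $y$, so that
$\partial_r\bar\nu=\psi_r(z_j)$. The most singular term of
$\sum\alpha_A\partial_Ac$ is a nonzero multiple of
\[
\sigma\big(\psi_2(z_j),\ldots,\psi_d(z_j)\big)\,(\nu-\bar\nu)^{1/2-n}\, .
\]
So $\sigma$ vanishes on all the vectors eq.(\ref{vectors}), which contradicts
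Step 2.

We can therefore place finitely many probes so that the functions
\begin{equation}
\label{list}
\sum_iS_i\, ,\qquad \sum_i\nu_iS_i\, ,\qquad F_A
\end{equation}
have linearly independent differentials with respect to the fillings, at fixed
$\nu_i$.

\medskip\noindent
{\it Step 4: closed strings.} Let $K$ now count all cuts, probes included. A
maximal minor of the Jacobian of eq.(\ref{list}) is meromorphic on the
connected space $\cU_K$, and is not identically zero. Consider a point where
all $\gamma_i=0$ and all $c_i$ are real. By eq.(\ref{small}), with $y=1/u$,
the $(\nu_i,S_i)$ are coordinates near it. The minor is therefore nonzero at
some nearby point with rational $\nu_i/2\pi$ and small positive rational
$S_i$.

This solution is nondegenerate. By uniqueness it is invariant under complex
conjugation, and $\gamma_i^2<0$, so its branch points form conjugate pairs.
The same holds for nearby real fillings, and the $F_A$ are real there.

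Finally, the rescaling $y(u)\to\Lambda\,y(\Lambda u)$ preserves $L$ and the
$S_i$. It multiplies the $\nu_i$ by $\Lambda$, and each $F_A$ by a power of
$\Lambda$. For a suitable integer $\Lambda$, all $n_i$ and $\sum n_iS_i$ become
integers. We now vary the fillings, keeping the $n_i$, $\sum S_i$ and
$\sum n_iS_i$ fixed. Since the differentials of eq.(\ref{list}) are
independent, the $F_A$ cover an open set. This proves the Lemma.

\end{document}
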